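\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,hmargin={3cm,3cm},centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\begin{document}

\title[The step of polynomial correlation sequences]{On the optimal step for integer part polynomial correlation sequences}
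\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koutsogiannis proved that a correlation sequence of $m+1$ functions, for commuting transformations with integer part polynomial iterates of degree at most $d$, is a $k$-step nilsequence up to an error small in uniform density. We study the least possible $k$ by means of a number $\kappa(m,d)\leq d+d^2+\dots+d^m$, which can be computed by linear algebra. For $m=2$ we prove that the optimal step is exactly $\kappa(2,d)$, with no assumption on the system or on the polynomials. For quadratic iterates it equals $5$. For every $m$ we prove that $\kappa(m,d)$ is the optimal step on nilsystems, and we deduce that $k$ cannot be bounded by a polynomial in $m$ and $d$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{system} is a probability space $(X,\mathcal X,\mu)$ with commuting invertible measure preserving transformations $T_1,\dots,T_\ell$. We write $T^v=T_1^{v_1}\cdots T_\ell^{v_\ell}$ for $v\in\Z^\ell$. The subject of this paper is the class of sequences
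\begin{equation}\label{E:a}
a(n)=\int f_0\cdot T^{[p_1(n)]}f_1\cdot\ldots\cdot T^{[p_m(n)]}f_m\,d\mu,\qquad n\in\N,
\end{equation}
where $\norm{f_j}_\infty\leq1$, the maps $p_j\colon\R\to\R^\ell$ are polynomials of degree at most $d$, and the integer part is taken in each coordinate. We compare such sequences with nilsequences in the seminorm
$$
\norm{a}_2^2:=\limsup_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|a(n)|^2 .
$$

\begin{definition*}[\cite{BHK}]
Let $\Gamma$ be a discrete cocompact subgroup of a $k$-step nilpotent Lie group $G$. The sequences $(F(g^n\Gamma))$, with $g\in G$ and $F\in C(G/\Gamma)$, are called \emph{$k$-step nilsequences}. A \emph{nilsystem} is a system given by commuting translations of $G/\Gamma$, with the Haar measure.
\end{definition*}

Bergelson, Host and Kra \cite{BHK} found the link between correlation sequences and nilsequences for a single transformation. Frantzikinakis \cite{F} treated commuting transformations with integer polynomial iterates, and Koutsogiannis extended his theorem to \eqref{E:a}.

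\begin{theoremA}[{\cite[Theorem 1.1]{K}}]
There is $k=k(\ell,m,d)$ such that for every sequence \eqref{E:a} and every $\varepsilon>0$ some $k$-step nilsequence $\cN$ satisfies $\norm{\cN}_\infty\leq1$ and $\norm{a-\cN}_2\leq\varepsilon$.
\end{theoremA}

The error can be made small along the primes as well, but it cannot in general be made zero \cite{KLMR}. For integer polynomials it can be made zero if uniform limits of nilsequences are allowed. This is due to Andreevski and Hern\'andez \cite{AH}, after work of Leng \cite{Le} and of Frantzikinakis and Kuca \cite{FK}. Liu \cite{Liu} proved the conjecture of \cite{K} that Theorem~A holds for generalized polynomials.

For linear iterates one can take $k=m$, and this is optimal \cite{F,K}. For $m,d\geq2$ the step in these works is produced by PET induction or by Walsh's variant of it, and to our knowledge its optimal value was not known for any such pair. We let $k(m,d)$ be the least $k$ for which Theorem~A holds for all $\ell$. The iterates $n^d,2n^d,\dots,mn^d$ show that $k(m,d)\geq md$, and one might expect equality. We will see that this is far from true. The relevant quantity is the following.

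\begin{definition*}
Let $\gamma(t)=(t,t^2,\dots,t^d)$. Put $\gamma_0=0$, and for $1\leq j\leq m$ let $\gamma_j(t)\in(\R^d)^m$ have $\gamma(t)$ in the $j$th block and zeros elsewhere. A polynomial $R\in\Q[t]$ is \emph{representable} if there are rational polynomials $Q_0,\dots,Q_m$ in $md$ variables such that, identically in $x$ and $t$,
\begin{equation}\label{E:rep}
R(t)=\sum_{j=0}^m Q_j\big(x+\gamma_j(t)\big).
\end{equation}
We denote by $\kappa(m,d)$ the largest degree of a representable polynomial.
\end{definition*}

Our main result gives the optimal form of Theorem~A for three functions.

\begin{theorem}\label{T:main}
Let $m=2$, let $\ell,d\in\N$, and let $a$ be any sequence of the form \eqref{E:a}. For every $\varepsilon>0$ there is a sequence $\cN$ such that
\begin{enumerate}[(i)]
\item $\cN$ is a $\kappa(m,d)$-step nilsequence with $\norm{\cN}_\infty\leq1$;
\item $\norm{a-\cN}_2\leq\varepsilon$;
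\item $\cN(n)=F(g(n)\Gamma)$, where $G$ is a connected $m$-step nilpotent Lie group, $\Gamma$ is a lattice, $F\in C(G/\Gamma)$, and $g$ is a polynomial sequence in $G$.
\end{enumerate}
\end{theorem}

By (iii), the value $k=m$ of the linear case persists in every degree once polynomial orbits are admitted. For more functions we obtain the same conclusions under an assumption on the system.

\begin{theorem}\label{T:nil}
Conclusions \textup{(i)--(iii)} hold for every $m\in\N$ in each of these cases.
\begin{enumerate}[(a)]
\item The system is a nilsystem.
\item The $p_j$ have integer coefficients and, with $p_0=0$, each difference $p_i-p_j$ with $i\neq j$ is non-constant and has a leading coefficient $u$ for which $T^u$ is ergodic.
\end{enumerate}
\end{theorem}

The step in Theorems~\ref{T:main} and \ref{T:nil}(a) cannot be lowered.

\begin{theorem}\label{T:sharp}
For all $m,d\in\N$ there is a sequence \eqref{E:a}, arising from a nilsystem with $\ell=md$, such that $\norm{a-\cN}_2\geq1$ for every $(\kappa(m,d)-1)$-step nilsequence $\cN$.
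\end{theorem}

It remains to estimate $\kappa(m,d)$.

\begin{theorem}\label{T:kappa}
For all $m,d\in\N$ we have
\begin{enumerate}[(i)]
\item $md\leq\kappa(m,d)\leq d+d^2+\dots+d^m$;
\item $\kappa(2,2)=5$, and $\kappa(2,d)\geq5[d/2]$;
\item $\kappa(m,d)+1\geq\big((d+2)/3\big)^{[\log_2(m+1)]}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
We have $k(2,d)=\kappa(2,d)\leq d^2+d$ and $k(2,2)=5$. In general $k(m,d)\geq\kappa(m,d)$, so $k(m,d)$ is not bounded by any polynomial in $m$ and $d$.
\end{corollary}

For $m\geq3$ and arbitrary systems we prove only the lower bound. We were not able to settle the following statement. The obstacle is described at the end of Section~\ref{S:red}.

\begin{conjecture*}
Theorem~\ref{T:main} holds for every $m$. In particular, $k(m,d)=\kappa(m,d)$.
\end{conjecture*}

\noindent{\bf Notation.}
We write $Tf=f\circ T$ and $e(x)=e^{2\pi ix}$. A bounded sequence $a$ is \emph{null} if $\norm a_2=0$. Passing to the factor generated by the functions, we assume that all probability spaces are standard.

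\section{Definitions and main ideas}

We start from the nilsequence $\psi$ given by Theorem~A and improve it. In Section~\ref{S:nil} we attach to $\psi$ a nilsequence $\psi^*$ of the required form, and show that $\psi-\psi^*$ is orthogonal to the correlation sequences of nilsystems. That algebraic identities should govern such questions is a familiar idea for a single transformation; see \cite{BLL,L3,Ku}.

In Section~\ref{S:red} we pass from nilsystems to all systems when $m=2$. Nilfactors are not characteristic in this generality. We use instead extensions of the kind introduced by Austin \cite{Au} and Host \cite{H}, in which invariant functions can be moved from one term of the correlation to another. Structured extensions were used to study correlation sequences in \cite{Le} for linear iterates, and in \cite{FK} for two transformations.

\subsection{Standard sequences and representable polynomials}

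Throughout, $V=(\Z^d)^m$. A \emph{standard sequence} is one of the form
\begin{equation}\label{E:std}
a(n)=\int\prod_{j=0}^mT^{\gamma_j(n)}f_j\,d\mu,
\end{equation}
where $T$ is an action of $V$ and the $f_j$ are bounded. The next lemma is the suspension argument of \cite{K}, where it is credited to Lesigne and Wierdl; see also \cite{KLMR}.

\begin{lemma}\label{L:susp}
Every sequence \eqref{E:a} is a $\norm\cdot_2$-limit of standard sequences.
\end{lemma}

\begin{proof}
On $Y=X\times([0,1)^\ell)^m$ define commuting $\R^\ell$-actions $S_1,\dots,S_m$ as follows: $S_j^t$ replaces $x$ by $T^{[s_j+t]}x$ and $s_j$ by $\{s_j+t\}$, and fixes the other coordinates. Let $\hat f_j(x,s)=f_j(x)$ for $j\geq1$, and $\hat f_0(x,s)=\delta^{-\ell m}f_0(x){\bf 1}_{[0,\delta)^{\ell m}}(s)$.

The sequence $\int\hat f_0\prod_{j\geq1}S_j^{p_j(n)}\hat f_j$ is bounded by $1$. It equals $a(n)$ unless a coordinate of some $p_j(n)$ has fractional part in $[1-\delta,1)$. Each coordinate is periodic or well distributed modulo $1$, so the upper Banach density of these $n$ tends to $0$ with $\delta$.

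Finally, write $p_j(n)=\sum_{i=0}^dc_{j,i}n^i$. Let $v\in V$ act by $\prod_jS_j^{v_{j,1}c_{j,1}+\dots+v_{j,d}c_{j,d}}$, and absorb $S_j^{c_{j,0}}$ into $\hat f_j$. The sequence then has the form \eqref{E:std}.
\end{proof}

The $\gamma_j$ are universal for identities too.

\begin{lemma}\label{L:rep}
Suppose that $R\in\Q[t]$ satisfies $R(t)=\sum_{j=0}^mQ_j(x+p_j(t))$, where $p_j\colon\C\to\C^D$ are polynomials of degree at most $d$ and the $Q_j$ are complex polynomials. Then $R$ is representable. Moreover, every rational polynomial of degree at most $\kappa(m,d)$ is representable.
\end{lemma}

\begin{proof}
Replacing $x$ by $x-p_0(t)$ and translating the $Q_j$, we can assume that $p_0=0$ and $p_j(0)=0$. Choose a linear map $L$ with $L\gamma_j=p_j$ for all $j$. Then the polynomials $Q_j\circ L$ satisfy \eqref{E:rep}. Applying a $\Q$-linear projection $\C\to\Q$ to their coefficients makes them rational.

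It follows that the space of representable polynomials is invariant under $t\mapsto t+1$. This gives the last assertion.
\end{proof}

For $R=t^k$ one can take the $Q_j$ homogeneous of weight $k$, where the $i$th variable of each block has weight $i$. Whether $t^k$ is representable is thus decided by a finite linear system.

\subsection{Box seminorms}

Consider an action of $\Z^D$ and a tuple $\bH=(H_1,\dots,H_s)$ of subgroups. A vector in a tuple stands for the group it generates, and $H^{\times s}$ stands for $s$ copies of $H$. Following Host \cite{H}, put $\mu_\emptyset=\mu$, and let $\mu_{\bH,H}$ be the relatively independent square of $\mu_\bH$ over the sets invariant under the diagonal action of $H$. So $\mu_\bH$ is a measure on points $(x_\omega)_{\omega\in\{0,1\}^s}$. It is invariant under the diagonal action. It is also invariant under the \emph{face maps} $R_t^h$, $h\in H_t$, which apply $T^h$ to the coordinates with $\omega_t=1$.

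With $\mathcal C$ denoting complex conjugation, put
$$
f^{\otimes}=\bigotimes_\omega\mathcal C^{|\omega|}f,\qquad\nnorm f_\bH^{2^s}=\int f^\otimes\,d\mu_\bH .
$$
A \emph{dual function} for $\bH$ is a function on $X$ of the form $g=\E\big(\prod_{\omega\neq0}g_\omega(x_\omega)\,\big|\,x_0\big)$ with $|g_\omega|\leq1$. It is an iterated $L^2$-limit of averages of products of translates of the $g_\omega$. We need the following facts. For (F1)--(F3) see \cite{H,TZ,DKS}.

\begin{enumerate}[(F1)]
\item The closed span of the dual functions is $L^2(\cZ_\bH)$ for a factor $\cZ_\bH$. We have $\E(f|\cZ_\bH)=0$ if and only if $\nnorm f_\bH=0$. Also $|\int fg\,d\mu|\leq\nnorm f_\bH$ for each dual function $g$.

\item The factor $\cZ_\bH$ does not depend on the order of the groups, and depends on each group only through its $\sigma$-algebra of invariant sets. It increases when a group is added to the tuple or is replaced by a subgroup.

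\item If $f$ is measurable with respect to a factor, then $\E(f|\cZ_\bH)$ can be computed in that factor. In particular, these conditional expectations commute with each other.

\item (Relative concatenation \cite[Section 3]{DKKST}; for empty $\bH$ see \cite{TZ}.) For subgroups $B,B'$ and $s\in\N$ there is $s'$ with
$\cZ_{\bH,B^{\times s}}\cap\cZ_{\bH,B'^{\times s}}\subseteq\cZ_{\bH,(B+B')^{\times s'}}$.

\item (\cite[Theorem 2.5]{DFKS}.) Let $r_1,\dots,r_k\colon\Z\to\Z^D$ be non-constant polynomials with integer coefficients and leading coefficients $w_1,\dots,w_k$. If $\nnorm{f}_{w_1^{\times s},\dots,w_k^{\times s}}=0$ for all $s$, then $\int f\prod_iT^{r_i(n)}g_i\,d\mu$ is null for all bounded $g_i$.

\item (\cite{HK}; for $D>1$ see \cite{Gr}.) If the action is ergodic, then $\cZ_{(\Z^D)^{\times s}}$ is an inverse limit of ergodic nilsystems.
\end{enumerate}

The theorem in \cite{DFKS} is stated for averages. To obtain (F5), merge the polynomials that differ by a constant and apply the theorem on $X\times X$, using $\nnorm{f\otimes\bar f}_\bH\leq\nnorm f^2_{\bH,w_1}$.

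Put $\cZ^\infty(B)=\bigvee_s\cZ_{B^{\times s}}$. A function is \emph{nil along $B$} if it is $\cZ^\infty(B)$-measurable, and a system is nil along $B$ if all its functions are. By (F2)--(F4),
\begin{equation}\label{E:conc}
\cZ^\infty(B+B')=\cZ^\infty(B)\cap\cZ^\infty(B').
\end{equation}
A function invariant under $qB$, for some $q\in\N$, is a sum of eigenfunctions of $B$. Hence it is nil along $B$.

\section{Nilsystems}\label{S:nil}

In this section $m$ is arbitrary and $\kappa=\kappa(m,d)$. This number is finite by Theorem~\ref{T:kappa}(i), whose proof in Section~\ref{S:kappa} is independent of what follows.

A \emph{nilsequence on $\Z^D$} is a function $w\mapsto F(g(w)\Gamma)$. Here $\Gamma$ is a lattice in a connected and simply connected nilpotent Lie group $N$, the function $F$ is continuous, and $\log g$ is a polynomial map into the Lie algebra $\mathfrak n$. This class contains the nilsequences of the introduction, and the functions $w\mapsto f(T^wx)$ with $f$ continuous on a nilsystem \cite{L1,L2}. We write $\mathfrak n_\Q$ for the rational structure defined by $\Gamma$.

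Fix real numbers $\theta_\beta$ which, together with $1$, form a basis of $\R$ over $\Q$. We call $g$ \emph{reduced} if
$$
\log g(w)=\sum_\beta\theta_\beta X_\beta(w),
$$
where the sum is finite and each $X_\beta$ is a polynomial with coefficients in $\mathfrak n_\Q$ and $X_\beta(0)=0$.

\begin{lemma}\label{L:reduced}
\textup{(i)} Let $g$ be reduced, let $\mathfrak h$ be the Lie algebra generated by all the $X_\beta(w)$, and let $H=\exp\mathfrak h$. Then, for every $q\in\N$, $g(w)$ is well distributed in $H/(H\cap\Gamma)$ on each coset of $q\Z^D$.

\textup{(ii)} Every nilsequence on $\Z^D$ can be written as $F_{w\bmod q}(g(w)\Gamma)$, where $q\in\N$, the functions $F_r$ are continuous, and $g$ is reduced.
\end{lemma}

\begin{proof}
(i) The algebra $\mathfrak h$ is rational. By Leibman's criterion \cite{L2} it suffices to check the assertion on the horizontal torus. A non-trivial character of this torus has the form $e(\eta\circ\log)$, with $\eta\colon\mathfrak h\to\R$ a non-zero rational Lie homomorphism. Some $\eta\circ X_\beta$ is non-zero. Hence $\eta(\log g(w))$ is a non-constant polynomial all of whose non-zero coefficients are irrational, and Weyl's theorem applies on each coset.

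(ii) Write the nilsequence as $F(g_0(w)\Gamma_0)$. Translating $F$, we can assume $g_0(0)=1$. Let $(\mathfrak n_i)$ be the lower central series. Suppose that $g(0)=1$ and that $g$ is reduced modulo $\mathfrak n_i$. Then $\log g=X+Y$, where $\exp X$ is reduced and $Y$ has coefficients in $\mathfrak n_i\cap\mathfrak n_\Q$. By the Baker--Campbell--Hausdorff formula, $g\exp(-Y)$ is reduced modulo $\mathfrak n_{i+1}$.

By induction $g_0=g\rho$, where $g$ is reduced and $\log\rho$ has rational coefficients. The map $w\mapsto\rho(w)\Gamma_0$ is periodic, say modulo $q$ \cite[Appendix A]{GT}. The finitely many lattices $\rho(r)\Gamma_0\rho(r)^{-1}$ are commensurable with $\Gamma_0$. Let $\Gamma$ be their intersection, and put $F_r(h\Gamma)=F(h\rho(r)\Gamma_0)$.
\end{proof}

\begin{proposition}\label{P:star}
For every nilsequence $\psi$ on $\Z$ there is a sequence $\psi^*$ with these properties.
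\begin{enumerate}[(a)]
\item $\psi^*$ is a $\kappa$-step nilsequence and has the form in Theorem~\ref{T:main}\textup{(iii)}.
\item $\norm{\psi^*}_\infty\leq\norm\psi_\infty$ and $\norm{\psi^*}_2\leq\norm\psi_2$.
\item For all nilsequences $\phi_0,\dots,\phi_m$ on $V$ and all periodic sequences $\chi$, the function
$$
(x,n)\mapsto\chi(n)\,\overline{(\psi-\psi^*)(n)}\,\prod_{j=0}^m\phi_j\big(x+\gamma_j(n)\big)
$$
has mean zero along every F\o lner sequence in $V\times\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:reduced}(ii), write $\psi(n)=F_{n\bmod q}(g(n)\Gamma)$ with
$$
\log g(n)=\sum_\beta\theta_\beta Y_\beta(n),\qquad Y_\beta(n)=\sum_{i\geq1}n^iY_{\beta,i}.
$$
We can assume that the $Y_{\beta,i}$ generate the Lie algebra $\mathfrak k$ of the ambient group $K$. Say that the bracket
$$
[Y_{\beta_1,i_1},[Y_{\beta_2,i_2},\dots,Y_{\beta_s,i_s}]\dots]
$$
has length $s$ and weight $i_1+\dots+i_s$. The brackets of length greater than $m$ or weight greater than $\kappa$ span a rational ideal $\mathfrak k'$. Let $K'=\exp\mathfrak k'$, let $F_r^*$ be the average of $F_r$ over the orbits of $K'$, and put $\psi^*(n)=F^*_{n\bmod q}(g(n)\Gamma)$. Property (b) follows from Lemma~\ref{L:reduced}(i).

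The group $K/K'$ is $m$-step nilpotent. The spans of the brackets of weight at least $i$ define on it a rational filtration of degree at most $\kappa$, and the image of $g$ is a polynomial sequence adapted to this filtration. The dependence on $n\bmod q$ is absorbed by a further coordinate $n/q\in\T$. Thus $\psi^*$ has the form in (iii). A polynomial orbit adapted to a filtration of degree $\kappa$ lifts to a linear orbit on a $\kappa$-step nilmanifold \cite[Appendix C]{GTZ}. This proves (a).

For (c), apply Lemma~\ref{L:reduced}(ii) to each $\phi_j$, obtaining reduced maps $g_j=\exp\sum_\beta\theta_\beta X_{j,\beta}$. The joint map
$$
(x,n)\mapsto\big(g_0(x+\gamma_0(n)),\dots,g_m(x+\gamma_m(n)),g(n)\big)
$$
is reduced as well, with
$$
X_\beta(x,n)=\big(X_{0,\beta}(x+\gamma_0(n)),\dots,X_{m,\beta}(x+\gamma_m(n)),Y_\beta(n)\big).
$$
Let $\mathfrak h$ be the Lie algebra generated by these vectors. We claim that $\{0\}\times\mathfrak k'\subseteq\mathfrak h$.

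Let $\lambda$ be a rational linear functional that vanishes on $\mathfrak h$. Fix $\beta_1,\dots,\beta_s$ and apply $\lambda$ to the iterated bracket of $X_{\beta_1}(x_1,n_1),\dots,X_{\beta_s}(x_s,n_s)$. Brackets are computed in each factor separately, so we obtain an identity
\begin{equation}\label{E:multi}
R(n_1,\dots,n_s)=\sum_{j=0}^mQ_j\big(x_1+\gamma_j(n_1),\dots,x_s+\gamma_j(n_s)\big)
\end{equation}
with polynomials $Q_j$, where
$$
R(n_1,\dots,n_s)=\lambda\big(0,[Y_{\beta_1}(n_1),[\dots,Y_{\beta_s}(n_s)]\dots]\big).
$$
By Lemma~\ref{L:rep}, $R(c_1t,\dots,c_st)$ is representable for all $c_1,\dots,c_s\in\Q$. So $R$ has total degree at most $\kappa$, and $\lambda$ kills the brackets of weight greater than $\kappa$.

Now let $s>m$. The operators $\partial_{n_{j+1}}-\gamma_j'(n_{j+1})\cdot\nabla_{x_{j+1}}$, $0\leq j\leq m$, commute, and the $j$th one kills the $j$th term of \eqref{E:multi}. Hence $\partial_{n_1}\cdots\partial_{n_{m+1}}R=0$. As $R$ is divisible by $n_1\cdots n_s$, it vanishes. So $\lambda$ kills $\{0\}\times\mathfrak k'$, which proves the claim.

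Split $V\times\Z$ into cosets modulo a common multiple of all the periods. On each coset the joint map is well distributed in the nilmanifold of $\exp\mathfrak h$. The Haar measure of this nilmanifold is invariant under $\{1\}\times K'$, a group which moves only the last coordinate. So the mean is unchanged when $F_r$ is replaced by $F_r^*$. This is (c).
\end{proof}

Fix one such $\psi^*$ for each $\psi$. Let $\cO$ be the set of bounded sequences $a$ such that
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^Na(n)\chi(n)\overline{(\psi-\psi^*)(n)}=0
$$
for all nilsequences $\psi$ and all periodic $\chi$. This is a linear space containing the null sequences. It is closed under $\norm\cdot_2$-limits, multiplication by periodic sequences, and integrals of uniformly bounded families.

\begin{lemma}\label{L:O}
If a sequence \eqref{E:a} lies in $\cO$, then it satisfies conclusions \textup{(i)--(iii)} of Theorem~\ref{T:main}.
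\end{lemma}

\begin{proof}
By Theorem~A, $a$ is a $\norm\cdot_2$-limit of nilsequences. So the inner products of $a$ with itself and with nilsequences exist as uniform averages. Choose $\psi$ with $\norm\psi_\infty\leq1$ and $\norm{a-\psi}_2\leq\varepsilon$. Since $\langle a,\psi^*\rangle=\langle a,\psi\rangle$, we have
$$
\norm{a-\psi^*}_2^2=\norm a_2^2-2\,\mathrm{Re}\langle a,\psi\rangle+\norm{\psi^*}_2^2\leq\norm{a-\psi}_2^2 .
$$
Take $\cN=\psi^*$.
\end{proof}

\begin{proposition}\label{P:nil}
\textup{(i)} Let $\phi_0,\dots,\phi_m$ be bounded functions on $V$, each of which can be approximated arbitrarily well by nilsequences in the seminorm $\limsup_M\E_{x\in[-M,M]^{md}}|\phi(x)|$. Then $\cO$ contains the sequence
$$
a(n)=\lim_{M\to\infty}\E_{x\in[-M,M]^{md}}\prod_{j=0}^m\phi_j\big(x+\gamma_j(n)\big).
$$

\textup{(ii)} A standard sequence whose functions are nil along $V$ lies in $\cO$.
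\end{proposition}

\begin{proof}
(i) For nilsequences $\phi_j$ the limit exists by \cite{L2}. Apply Proposition~\ref{P:star}(c) to the boxes $[-M_N,M_N]^{md}\times[1,N]$, with $M_N$ growing fast enough. In general $a$ is a uniform limit of sequences of this kind.

(ii) By approximation we can assume that the $f_j$ are dual functions for some tuple $V^{\times s}$. They remain so on almost every ergodic component, so we can assume that the action is ergodic. By (F6) and a further approximation, we can assume that the $f_j$ are continuous functions on an ergodic nilsystem. Unique ergodicity then puts $a$ in the form (i).
\end{proof}

\section{Reduction to nilsystems}\label{S:red}

In this section $m=2$, so $V=\Z^d\times\Z^d$. Put
$$
H_{01}=\Z^d\times\{0\},\qquad H_{02}=\{0\}\times\Z^d,\qquad H_{12}=\{(v,-v)\colon v\in\Z^d\},
$$
and $H_{kj}=H_{jk}$. Then $V$ is the direct sum of any two of these three groups. The polynomial $\gamma_j-\gamma_k$ takes values in $H_{jk}$, and equals $\pm\gamma$ when $H_{jk}$ is identified with $\Z^d$. The letters $j,k,l$ will denote $0,1,2$ in some order.

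The first lemma says that, in (F5), the part of an iterate which acts in a nil direction can be ignored, whatever its degree.

\begin{lemma}\label{L:pet}
For $i=1,2$ let $B_i\leq V$ and let $g_i$ be bounded and nil along $B_i$. Let $b_i\colon\Z\to B_i$ and $r_i\colon\Z\to V$ be polynomials with coefficients in these groups, where $r_i$ is non-constant with leading coefficient $w_i$. If $\nnorm f_{w_1^{\times s},w_2^{\times s}}=0$ for all $s$, then
$$
a(n)=\int f\cdot T^{r_1(n)+b_1(n)}g_1\cdot T^{r_2(n)+b_2(n)}g_2\,d\mu
$$
is null.
\end{lemma}

\begin{proof}
We can assume that $|f|\leq1$ and that $g_i$ is a dual function for some $B_i^{\times s}$, built from functions $g_{i,\omega}$. Disintegrate the box measure over $x_0=y$ into measures $\mu_{i,y}$. These are invariant under the face maps. For $\omega\neq0$ choose $t(\omega)$ with $\omega_{t(\omega)}=1$. Then, for almost every $y$,
$$
\sigma_{i,y}(n):=g_i(T^{b_i(n)}y)=\int\prod_{\omega\neq0}R_{t(\omega)}^{b_i(n)}\big(g_{i,\omega}(x_\omega)\big)\,d\mu_{i,y}.
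$$
This is a sequence of the form \eqref{E:a}. By Theorem~A it is a $\norm\cdot_2$-limit of $(L-1)$-step nilsequences bounded by $1$, with $L$ independent of $i$ and $y$.

Let $\Theta=(\mathbb D^L)^\Z$, where $\mathbb D$ is the closed unit disc. For a shift invariant probability measure $\nu$ on $\Theta$ put
$$
c_\nu(n)=\int\prod_{t=1}^Lz_t(L!\,n/t)\,d\nu(z).
$$
Every $(L-1)$-step nilsequence is a uniform limit of sequences $Cc_\nu$ with $C>0$ (\cite{F}; see \cite[Proposition 3.1]{K}).

Fix $\varepsilon>0$. The conditions $\norm{\sigma_{i,y}-Cc_\nu}_2<\varepsilon$ and $\norm{Cc_\nu}_\infty\leq2$ define a Borel set of triples $(y,C,\nu)$. By the Jankov--von Neumann theorem we can select $C$ and $\nu$ measurably in $y$. Choose $C_0$ so that $C\leq C_0$ outside a set of measure $\varepsilon$, for both $i$, and use the zero approximation on that set. After rescaling the coordinate $z_1$, we obtain measurable families $\nu_i(y)$ with
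$$
\norm{C_0c_{\nu_i(y)}}_\infty\leq2,\qquad\int\norm{\sigma_{i,y}-C_0c_{\nu_i(y)}}_2\,d\mu(y)\leq2\varepsilon .
$$
Put
$$
a'(n)=C_0^2\int f(x)\prod_{i=1,2}c_{\nu_i(T^{r_i(n)}x)}(n)\,d\mu(x).
$$
Since $\mu$ is invariant,
$$
|a(n)-a'(n)|\leq2\sum_{i}\int|\sigma_{i,y}(n)-C_0c_{\nu_i(y)}(n)|\,d\mu(y).
$$
By Fatou's lemma, the upper mean of $|a-a'|$ along any sequence of intervals with lengths tending to infinity is at most $8\varepsilon$. So it suffices to show that $a'$ is null.

Extend $X$ by coordinates $z^{i,v}\in\Theta$, for $i=1,2$ and $v\in V$, which given $x$ are independent with laws $\nu_i(T^vx)$. Let $u\in V$ send $(x,(z^{i,v}))$ to $(T^ux,(z^{i,v+u}))$. Let $S$ fix $x$ and shift every $z^{i,v}$. This defines a measure preserving action of $V\times\Z$. With $h_{i,t}=z_t^{i,0}(0)$ we have
$$
a'(n)=C_0^2\int f\prod_{i,t}T^{r_i(n)}S^{L!n/t}h_{i,t}.
$$
The leading coefficient of $(r_i(n),L!n/t)$ acts on the factor $X$ as $T^{w_i}$. So $a'$ is null by (F5).
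\end{proof}

The point of the second lemma is that $H_{jk}$ occurs in the seminorm only once.

\begin{lemma}\label{L:two}
Suppose that $f_l$ is $\cZ_\bH$-measurable and that $\nnorm{f_j}_{\bH,qH_{jk}}=0$ for all $q\in\N$. Then the standard sequence \eqref{E:std} is null.
\end{lemma}

\begin{proof}
We can assume that $f_l$ is a dual function for $\bH=(H_1,\dots,H_s)$. By (F1),
$$
|a(n)|^{2^s}\leq\nnorm{T^{\gamma_j(n)}f_j\cdot T^{\gamma_k(n)}f_k}_\bH^{2^s}
=\int f_j^\otimes\cdot T^{\gamma_k(n)-\gamma_j(n)}f_k^\otimes\,d\mu_\bH .
$$
By the spectral theorem for $H_{jk}\cong\Z^d$, the right side equals $\int_{\T^d}e(\xi\cdot\gamma(n))\,d\tau(\xi)$ for a complex measure $\tau$. The hypothesis says that $f_j^\otimes$ is orthogonal to the $qH_{jk}$-invariant functions for every $q$. So $\tau$ gives no mass to the rational points. By Weyl's theorem and dominated convergence, the uniform averages of the right side tend to $0$.
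\end{proof}

A group that occurs once can be split off in an extension.

\begin{lemma}\label{L:split}
Let $V=H\oplus H'$, $u\in H'$ and $q,s\in\N$. Let $g$ be a dual function for $(qH,u^{\times s})$, built from functions $g_\omega$. There are an extension $X'$ of $X$ and bounded functions $G,\Phi$ on $X'$ such that
\begin{enumerate}[(i)]
\item $g=\E(G\Phi\,|\,X)$, the function $G$ is $qH$-invariant, and $\Phi$ is nil along $u$;
\item if $v\in H\cup H'$ and $X$ is nil along $v$, then so is $X'$;
\item if $v\in H\cup H'$ and all $g_\omega$ are nil along $v$, then so is $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'=X\times X\times H/qH$, with the product of $\mu_{qH}$ and the uniform measure. Choose a section $\iota\colon H/qH\to H$. For $h\in H$ and $h'\in H'$ put
$$
T^{h+h'}(x,x',r)=\big(T^{h+h'}x,\;T^{\iota(r+h)-\iota(r)+h'}x',\;r+h\big).
$$
This is an action of $V$. It preserves the measure because the two exponents differ by an element of $qH$. The first coordinate is a factor map onto $X$.

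The measure $\mu_{qH,u^{\times s}}$ is the box measure of $(X^2,\mu_{qH})$ for the tuple $u^{\times s}$. Conditioning first on the pair $(x,x')$ at the origin of this $s$-dimensional cube gives $g=\E(G\Phi\,|\,x)$. Here $G=g_{(1,0,\dots,0)}(x')$, and $\Phi$ is a dual function on $X^2$ for $u^{\times s}$, built from products $g_\omega(x)g_{\omega'}(x')$. The group $qH$ fixes $x'$, and $u$ acts diagonally on $(x,x')$. This proves (i).

Let $f$ be a function on $X$ that is nil along $v$. Then $f(x)$ is nil along $v$ on $X'$. So is $f(x')$: for $v\in H'$ the coordinate $x'$ is a factor map for $T^v$, and for $v\in H$ it is fixed by $T^{qv}$. The coordinate $r$ is also fixed by $T^{qv}$. This gives (ii). It also gives (iii), since $\cZ^\infty(v)$ is a factor and so contains the dual functions built from its own functions.
\end{proof}

For $1\leq i\leq d+1$ let $A_i\leq V$ be generated by the coordinate vectors of index at least $i$ in both blocks. Thus $A_1=V$ and $A_{d+1}=0$. Fix $i\leq d$, and let $u_{jk}=u_{kj}$ be the $i$th basis vector of $H_{jk}$. Then $A_i$ is generated by $A_{i+1}$ together with any two of $u_{01},u_{02},u_{12}$.

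\begin{proposition}\label{P:move}
Let $a$ be a standard sequence on a system that is nil along $A_{i+1}$. Then $a$ is a $\norm\cdot_2$-limit of finite linear combinations, with periodic coefficients, of standard sequences of the following kind. They are defined on extensions that are nil along $A_{i+1}$, by functions $f_0',f_1',f_2'$ such that
\begin{enumerate}[(i)]
\item $f_l'=f_l$;
\item $f_j'$ is nil along $u_{jl}$;
\item $f_j'$ is nil along $u_{jk}$ if $f_j$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a factor \emph{characteristic for $f_j$} if every standard sequence on our system is null whenever $f_j$ is orthogonal to that factor. The terms of degree greater than $i$ in $\gamma_k-\gamma_j$ and $\gamma_l-\gamma_j$ have coefficients in $A_{i+1}$. By Lemma~\ref{L:pet}, the factor
\begin{equation}\label{E:c1}
\bigvee_s\cZ_{u_{jl}^{\times s},\,u_{jk}^{\times s}}
\end{equation}
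is characteristic for $f_j$. Apply the same statement to $f_l$, approximate, and use Lemma~\ref{L:two}. This shows that
\begin{equation}\label{E:c2}
\bigvee_{q,s}\cZ_{qH_{jk},\,u_{jl}^{\times s},\,u_{kl}^{\times s}}
\end{equation}
is also characteristic for $f_j$.

By (F3), the intersection of \eqref{E:c1} and \eqref{E:c2} is characteristic, and it is the join of the intersections at finite $q$ and $s$. Add $qH_{jk}$ to the tuple in \eqref{E:c1} and apply (F4) with $\bH=(qH_{jk},u_{jl}^{\times s})$. The group generated by $u_{jk}$ and $u_{kl}$ contains $u_{jl}$. So, by (F2),
$$
\bigvee_{q,s}\cZ_{qH_{jk},\,u_{jl}^{\times s}}
$$
is characteristic for $f_j$.

By linearity and approximation, we can therefore assume that $f_j$ is a dual function for $(qH_{jk},u_{jl}^{\times s})$. If the original $f_j$ was nil along $u_{jk}$, then by (F3) we can take this dual function to be built from functions nil along $u_{jk}$.

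Apply Lemma~\ref{L:split} with $H=H_{jk}$ and $H'=H_{jl}$. The group $A_{i+1}$ is generated by elements of $H\cup H'$, so by \eqref{E:conc} the extension is nil along $A_{i+1}$. Replacing $f_j$ by $G\Phi$ does not change $a$. For $n\equiv r\pmod q$ we have
$$
T^{\gamma_j(n)}G=T^{\gamma_k(n)}G_r,\qquad\text{where }G_r=T^{\gamma_j(r)-\gamma_k(r)}G .
$$
So on this residue class $a$ agrees with the standard sequence of $f_j'=\Phi$, $f_k'=G_rf_k$ and $f_l'=f_l$.
\end{proof}

\begin{proposition}\label{P:all}
For $m=2$ every standard sequence lies in $\cO$.
\end{proposition}

\begin{proof}
We show by induction on $i$ that this holds on systems that are nil along $A_i$. The case $i=1$ is Proposition~\ref{P:nil}(ii), and the case $i=d+1$ is the assertion. Assume the case $i$, and consider a system that is nil along $A_{i+1}$. The closure properties of $\cO$ allow the following reductions.

Apply Proposition~\ref{P:move} with $(j,k,l)=(0,1,2)$ and then with $(0,2,1)$. Now $f_0$ is nil along $u_{02}$ and $u_{01}$, hence along $A_i$ by \eqref{E:conc}. Apply it once more with $(j,k,l)=(1,2,0)$. This keeps $f_0$ and makes $f_1$ nil along $u_{01}$.

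Next use Lemma~\ref{L:pet} with $f=f_1$. Modulo $A_{i+1}$, the polynomial $\gamma_2-\gamma_1$ has leading coefficient $\pm u_{12}$. Modulo $A_i$, the polynomial $\gamma_0-\gamma_1$ is congruent to one of degree $i$ with leading coefficient $u_{12}$. As $f_0$ is nil along $A_i$, the lemma lets us replace $f_1$ by $\E(f_1|\cZ^\infty(u_{12}))$. By (F3) this function is still nil along $u_{01}$, so it is nil along $A_i$.

Now both $f_0$ and $f_1$ are nil along $A_i$. In Lemma~\ref{L:pet} with $f=f_2$ we can therefore take $w_1=w_2=u_{02}$, and also $w_1=w_2=u_{12}$. Projecting twice makes $f_2$ nil along $A_i$. The inductive hypothesis applies to the factor $\cZ^\infty(A_i)$.
\end{proof}

This argument stops at $m=2$ for the following reason. Once one function has been removed as in Lemma~\ref{L:two}, two remain, and they interact only through invariant functions. When three remain, they also interact through identities \eqref{E:rep} with $R=0$, which may be multiplied by arbitrary functions of the coordinates that these three do not move. The groups in the seminorm then occur more than once, and Lemma~\ref{L:split} does not apply.

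\section{The numbers \texorpdfstring{$\kappa(m,d)$}{kappa(m,d)}}\label{S:kappa}

\begin{proof}[Proof of Theorem~\ref{T:kappa}\textup{(i)}]
The lower bound follows from Lemma~\ref{L:rep} and the identity
$$
\sum_{j=0}^m(-1)^{m-j}\binom mj(x+jt^d)^m=m!\,t^{md}.
$$
For the upper bound let $D_j=\partial_t-\gamma_j'(t)\cdot\nabla_x$. In the coordinates $y=x+\gamma_j(t)$ and $t$, the operator $D_j$ is $\partial_t$, while every $D_i$ raises the degree in $t$ by at most $d-1$.

Apply $D_0,D_1^d,D_2^{d^2},\dots,D_m^{d^m}$ to \eqref{E:rep}, in this order. When $D_j^{d^j}$ is reached, the $j$th term has, in the coordinates above, degree at most $(d-1)(1+d+\dots+d^{j-1})=d^j-1$ in $t$. So it is killed. Every $D_j$ acts on $R$ as $\partial_t$. Hence the derivative of $R$ of order $1+d+\dots+d^m$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kappa}\textup{(ii)}]
Let $\zeta=e(1/3)$ and $Q(x,y)=x^5-10x^3y+15xy^2$. In $Q(x+t,y+t^2)$, the coefficient of $t^2$ is $\frac12Q_{xx}+Q_y=0$ and that of $t^5$ is $6$. Hence
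$$
\sum_{j=0}^2\zeta^j\,Q(x+\zeta^jt,\;y+\zeta^{2j}t^2)=18\,t^5 .
$$
Substituting $t^{[d/2]}$ for $t$ and using Lemma~\ref{L:rep} gives $\kappa(2,d)\geq5[d/2]$.

By the same lemma, it remains to show that $t^6$ is not representable for $m=d=2$. Suppose it is. With $P_j=\gamma_j(t)\cdot\nabla_x$, the identity \eqref{E:rep} reads
$$
Q_0+e^{P_1}Q_1+e^{P_2}Q_2=t^6 .
$$
Write $B=P_2'=b_0+b_1t$ and $C=P_2'-P_1'=c_0+c_1t$. The coefficients $b_i,c_i$ are commuting differential operators in $x$. Differentiating in $t$ and applying $e^{-P_1}$ gives
\begin{equation}\label{E:six}
(B-C)Q_1+Be^{P_2-P_1}Q_2=6t^5 .
\end{equation}
Compare the coefficients of $1$ and of $t$, and eliminate $Q_1$. We get $WQ_2=0$, where
$$
W=(b_0-c_0)(b_1+b_0c_0)-(b_1-c_1)b_0 .
$$
Differentiating \eqref{E:six} twice and applying $e^{P_1-P_2}$ gives
$$
(2CB'+C'B+C^2B)Q_2=120t^3.
$$
The operator on the left is $E_0+E_1t+E_2t^2+E_3t^3$, with
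\begin{align*}
E_0&=2c_0b_1+c_1b_0+c_0^2b_0,& E_1&=3c_1b_1+c_0^2b_1+2c_0c_1b_0,\\
E_2&=c_1^2b_0+2c_0c_1b_1,& E_3&=c_1^2b_1 .
\end{align*}
So $W,E_0,E_1,E_2$ all kill $Q_2$, whereas $E_3Q_2=120$. This contradicts the identity
\[
3E_3=c_1(b_0-c_0)E_0+c_1E_1-b_0E_2-c_0c_1W.\qedhere
\]
\end{proof}

For part (iii) we show that doubling the number of functions gains a factor of about $d/3$. The same pattern of growth appears in Efremenko's locally decodable codes \cite{Ef}, although the proof below does not use them.

\begin{lemma}\label{L:double}
Let $d\geq2$ and $b=[(d+1)/3]$. Then
$$
\kappa(2m+1,d)+1\geq(b+1)\big(\kappa(m,d)+1\big).
$$
\end{lemma}

\begin{proof}
Give $t$ weight $1$ and $x_i$ weight $i$, and put $y_i=x_i+t^i$ for $1\leq i\leq d$. Let $\mathcal E_r$ be the span of all $t^cQ(x)$ and $t^cQ(y)$, where $0\leq c\leq r$ and $Q$ is a rational polynomial. We claim that
\begin{equation}\label{E:claim}
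\begin{gathered}
\text{every homogeneous $f\in\mathcal A:=\Q[t,x_b,\dots,x_d]$}\\
\text{of weight $K<(r+1)(b+1)$ lies in $\mathcal E_r$.}
\end{gathered}
\end{equation}
If $K<b$, then $f$ is a constant or a multiple of $t^K=y_K-x_K$, so $f\in\mathcal E_0$. Let $K\geq b$. The elements
$$
u_i=x_{i+1}-tx_i=y_{i+1}-ty_i,\qquad b\leq i<d,
$$
have weight at least $b+1$, and $u_i\mathcal E_{r-1}\subseteq\mathcal E_r$. The ideal they generate in $\mathcal A$ is the kernel of the substitution $x_i=\tau t^i$. This substitution sends $f$ to $t^Kh(\tau)$, where $\deg h\leq D:=[K/b]$.

Let $J=\lceil K/d\rceil$. Then $D\geq2J-1$. This is clear for $J=1$, and for $J\geq2$ we have
$$
K\geq(J-1)d+1\geq(J-1)(3b-1)+1\geq(2J-1)b .
$$
Since $1+\tau$ is invertible modulo $\tau^J$, we can write $h=\tau^Jh_1+(1+\tau)^Jh_2$ with $\deg h_2<J$. Both summands have degree at most $D$. So $h$ is a linear combination of the $\tau^j$ and $(1+\tau)^j$ with $J\leq j\leq D$.

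For such $j$ we have $jb\leq K\leq jd$, so some monomial in $x_b,\dots,x_d$ has degree $j$ and weight $K$. It is sent to $t^K\tau^j$, and the same monomial in $y$ is sent to $t^K(1+\tau)^j$. Therefore
$$
f\in\mathcal E_0+\sum_iu_if_i,
$$
where the $f_i\in\mathcal A$ are homogeneous of weight at most $K-b-1$. For $r=0$ they vanish. Now \eqref{E:claim} follows by induction on $r$.

Take $r=\kappa(m,d)$ and $K=(r+1)(b+1)-1$, so that $t^K\in\mathcal E_r$. By Lemma~\ref{L:rep}, each $t^c$ with $c\leq r$ has a representation \eqref{E:rep} in new variables $x'$. Substituting these, we express $t^K$ as a sum of polynomials evaluated at the $2m+2$ points
$$
\big(x,\;x'+\gamma_j(t)\big)\quad\text{and}\quad\big(x+\gamma(t),\;x'+\gamma_j(t)\big),\qquad0\leq j\leq m.
$$
Lemma~\ref{L:rep} gives $\kappa(2m+1,d)\geq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kappa}\textup{(iii)}]
The case $d=1$ is trivial. For $d\geq2$ we have $b+1\geq(d+2)/3$, and $\kappa(1,d)=d$ by (i). So Lemma~\ref{L:double} gives $\kappa(2^s-1,d)+1\geq((d+2)/3)^s$ for all $s\in\N$. Finally, $\kappa(m,d)$ is non-decreasing in $m$.
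\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:susp} and Proposition~\ref{P:all}, the sequence $a$ lies in $\cO$. Apply Lemma~\ref{L:O}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nil}]
Again it suffices to show that $a\in\cO$.

(a) We can assume that the $f_j$ are continuous. Consider one of the standard sequences constructed in Lemma~\ref{L:susp}. For $y\in Y$ let $\phi_{j,y}(v)$ be the value of its $j$th function at the image of $y$ under $v\in V$.

By a theorem of Bergelson and Leibman \cite[Theorem A]{BL}, the coordinates of $T^ux$ in a fundamental domain are bounded generalized polynomials of $u$. Hence $\phi_{j,y}$ is a continuous function of finitely many bounded generalized polynomials of $v$. The converse part of the same theorem shows that $\phi_{j,y}$ is a Riemann integrable function read along an orbit of an ergodic nilsystem.

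So Proposition~\ref{P:nil}(i) applies to $\phi_{0,y},\dots,\phi_{m,y}$. Integrating over $y$ recovers the standard sequence, which therefore lies in $\cO$. Hence so does $a$.

(b) By (F5) and (F2), replacing each $f_j$ by $\E(f_j|\cZ^\infty(\Z^\ell))$ changes $a$ by a null sequence. Let $V$ act through the homomorphism $V\to\Z^\ell$ that sends $\gamma_j$ to $p_j-p_j(0)$, and apply Proposition~\ref{P:nil}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $\kappa=\kappa(m,d)$, let $Q_0,\dots,Q_m$ represent $t^\kappa$, and let $\alpha$ be irrational. The polynomial maps $P\colon V\to\T^{m+1}$ of degree at most $\max_j\deg Q_j$ form a torus. Translation of the argument is an action of $V$ on this torus by unipotent automorphisms. So the orbit closure $X$ of $(\alpha Q_0,\dots,\alpha Q_m)$ is a nilsystem \cite{L2}.

Put $f_j(P)=e(P_j(0))$. By \eqref{E:rep}, the function $\prod_jT^{\gamma_j(n)}f_j$ equals $e(\alpha n^\kappa)$ on the orbit, hence on all of $X$. Thus $a(n)=e(\alpha n^\kappa)$.

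The uniformity seminorm of order $\kappa$ of this sequence vanishes. It is therefore orthogonal to all linear correlation sequences of $\kappa$ functions, and so to all $(\kappa-1)$-step nilsequences $\cN$ \cite{F}. Hence $\norm{a-\cN}_2\geq\norm a_2=1$.
\end{proof}

Corollary~\ref{C} follows from Theorems~\ref{T:main}, \ref{T:sharp} and \ref{T:kappa}.

\end{document}
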